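\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\SPSP}{\Sigma\Pi\Sigma\Pi}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TensorRank}{TensorRank}
\DeclareMathOperator{\ChowRank}{ChowRank}

\begin{document}
\title{Depth Four without Balancing,\\ and Tensor Rank without Depth Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Agrawal and Vinay, Koiran, and Tavenas proved that arithmetic circuits can be simulated by homogeneous depth four circuits of subexponential size. The simplest proof we know, due to Chillara, Kumar, Saptharishi and Vinay, starts from the balanced circuits of Valiant, Skyum, Berkowitz and Rackoff. We prove the theorem from scratch by two short inductions on the given circuit, with no balancing and no gate quotients. We also give short proofs of the structured versions for formulas.

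Chillara et al.\ used their depth reduction to show that a tensor $[n]^d\to\mathbb{F}$ with a small homogeneous formula has rank far below the maximum when $d\le n^{o(1)}$, extending a result of Raz. We prove this by one induction on the formula. Together with Brent's theorem, the same induction removes the assumption of homogeneity.
\end{abstract}

\section{Introduction}

Agrawal and Vinay \cite{AV08} discovered that strong enough lower bounds for depth four circuits imply lower bounds for all arithmetic circuits. After the refinements of Koiran \cite{Koi12} and Tavenas \cite{Tav15}, their theorem says that a polynomial of degree $d$ with a circuit of size $s$ is a sum of $(sd)^{O(d/t)}$ products of homogeneous polynomials of degree at most $t$.

Chillara, Kumar, Saptharishi and Vinay \cite{CKSV16} gave a simple derivation of this theorem from a strong form of the logarithmic depth reduction of \cite{VSBR83,AJMV98}. Most of the work lies in that earlier step. One homogenizes the circuit, defines a quotient for every pair of gates, and proves decomposition identities for both gates and quotients. The result is a circuit in which every product gate halves the degree. Tavenas \cite{Tav15} takes the same route, as does the multilinear version in \cite{KOS19}.

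Our main result is a proof that omits this step. Cutting a circuit at a degree threshold writes a gate as a sum of terms $h\cdot v\cdot w$, where $v$ and $w$ are gates and $h$ is a cofactor. The classical proofs cut at a constant fraction of the degree. Then $h$ may have large degree and must be decomposed in turn, which is what the quotients are for. We cut at distance $t$ from the top instead. Then $h$ has degree less than $t$ and is already an admissible factor. Only its existence matters, and that is a statement of ideal membership with a three-line proof.

The second theme of \cite{CKSV16} is tensor rank. Raz \cite{Raz13} proved that a tensor $[n]^d\to\mathbb{F}$ with a formula of size $n^c$ has rank at most $n^{d(1-2^{-O(c)})}$ when $d=O(\log n/\log\log n)$. For homogeneous formulas, \cite{CKSV16} reached $d\le n^{o(1)}$ by means of a structured depth four reduction. We obtain their bound with no depth reduction, and then extend it to arbitrary formulas. We are not aware of an earlier statement of this extension.

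Section~\ref{sec:circuits} treats circuits, Section~\ref{sec:formulas} homogeneous formulas, Section~\ref{sec:shallow} formulas of constant depth, and Section~\ref{sec:rank} tensor rank. Sections~\ref{sec:circuits} and~\ref{sec:rank} can each be read alone. The only outside result we use is Brent's theorem, and only for the extension in Section~\ref{sec:general}.

The field $\mathbb{F}$ is arbitrary, logarithms are to base $2$, and $t$ is an integer. We identify a node with the polynomial it computes, and write $g_k$ for the homogeneous component of $g$ of degree $k$. Circuits have fan-in two and their size $s\ge2$ is the number of nodes; other conventions change $s$ polynomially. A \emph{homogeneous $\SPSP^{[t]}$ circuit} is a sum of products of homogeneous polynomials of degree at most $t$, each written as a sum of monomials. Its \emph{top fan-in} is the number of products.

Formulas may have any fan-in and scalars on their wires, and their size is the number of leaves. A formula is \emph{homogeneous} if all its nodes are. In a homogeneous formula of positive degree we assume that every node has positive degree and that the children of a sum gate have the degree of that gate. To arrange this, delete zero nodes, discard summands of the wrong degree (they cancel), and move constant factors onto the wires.

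\section{Depth reduction for general circuits}\label{sec:circuits}

We prove the theorem in the following explicit form.

\begin{theorem}[\cite{AV08,Koi12,Tav15}]\label{thm:main}
Suppose a circuit of size $s$ computes an $n$-variate polynomial $f$ of degree $d$, and let $1\le t\le d$. Then $f$ has a homogeneous $\SPSP^{[t]}$ circuit of top fan-in at most $(sd^2)^{2d/t}$ and size $O\big(dt\,n^t(sd^2)^{2d/t}\big)$.
\end{theorem}

These are the bounds $s^{O(d/t)}$ and $s^{O(t+d/t)}$ of \cite{CKSV16}, where polynomial factors in $n$ and $d$ are absorbed into $s$.\footnote{We may always assume $n\le s$. Some dependence on $d$ is necessary: over $\mathbb{Q}$, the polynomial $(1+x)^d$ has a circuit of size $O(\log d)$ but has $d+1$ nonzero homogeneous components.} The choice $t=\lceil\sqrt d\,\rceil$ gives size $(sd)^{O(\sqrt d)}$.

The circuit need not be homogeneous, and we never modify it. We need one lemma. It is the frontier decomposition of \cite{VSBR83}, which has its roots in \cite{Hya79}, weakened so that it says nothing about the cofactors beyond their degree. Brand, Kaski and Wang \cite{BKW26} prove the case $m=1$ for homogeneous circuits by the same kind of induction.

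\begin{lemma}\label{lem:cut}
Let $u$ be a node in a circuit of size $s$, and let $k>m\ge1$. Then $u_k$ is a sum of at most $sm^2$ terms $h\cdot v_a\cdot w_b$, where $v,w$ are nodes, $a,b\le m<a+b\le k$, and $h$ is homogeneous of degree $k-a-b$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by the polynomials $v_aw_b$, where $v\times w$ is a product gate and $a,b\le m<a+b$. These conditions force $a,b\ge1$, so there are at most $sm^2$ generators.

We claim that $g_j\in I$ for every node $g$ and every $j>m$. At a leaf $g_j=0$, and a sum gate inherits the claim from its children. If $g=v\times w$, then $g_j=\sum_{a+b=j}v_aw_b$. A term with $a>m$ or $b>m$ lies in $I$ by induction, and every other term is a generator.

Now write $u_k$ as a sum of multiples of the generators, and keep the component of degree $k$ of each summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
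Put $M=sd^2$ and $e(k)=\max(0,\,2k/t-1)$. We show by induction on $k\le d$ that, for every node $u$,
\begin{quote}
$u_k$ is a sum of at most $M^{e(k)}$ products of homogeneous polynomials of degree at most $t$.
\end{quote}
If $k\le t$, then $u_k$ is itself such a product. If $k>t$, apply Lemma~\ref{lem:cut} with $m=k-t$. This gives at most $M$ terms $h\cdot v_a\cdot w_b$ with
\[
\deg h<t,\qquad a,b\le k-t,\qquad a+b\le k.
\]
Leave $h$ alone and expand $v_a$ and $w_b$ by induction. The term becomes a sum of at most $M^{e(a)+e(b)}$ products. The exponent is one of
\[
0,\qquad \frac{2a}{t}-1,\qquad \frac{2b}{t}-1,\qquad \frac{2(a+b)}{t}-2,
\]
and each of these is at most $2k/t-2=e(k)-1$. So there are at most $M^{e(k)}$ products in all, which completes the induction.

Hence $f=f_0+\dots+f_d$ is a sum of at most $(d+1)M^{2d/t-1}\le M^{2d/t}$ products. Each has at most $d$ non-constant factors, and each factor has at most $n^t$ monomials. This gives the size bound.
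\end{proof}

The same induction shows that each product for $u_k$ has at most $2e(k)+1\le 4d/t$ factors. So we also recover the $O(d/t)$ bound of \cite{Tav15} on the fan-in of the upper product gates.

\section{Depth reduction for homogeneous formulas}\label{sec:formulas}

For formulas, \cite{CKSV16} showed that every product can be made to have many factors. We include a short proof, starting with a version of a lemma of Hrube\v{s} and Yehudayoff \cite{HY11}. The \emph{product-depth} of a formula is the largest number of product gates on a path from the root to a leaf.

\begin{lemma}\label{lem:walk}
A homogeneous formula of size $s$, degree $d\ge1$ and product-depth at most $\Delta$, where $\Delta\ge1$, is a sum of at most $s$ products, each with at least $\max(1+\log d,\,d^{1/\Delta})$ non-constant homogeneous factors.
\end{lemma}

\begin{proof}
Walk down from the root. At a sum gate, go to any child. At a product gate, go to a fixed child of largest degree and set the other children aside. By distributivity, the formula is a linear combination, over all walks, of the final leaf times the children set aside. A walk is determined by its leaf, so there are at most $s$ walks.

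Suppose a walk meets product gates of fan-in $m_1,\dots,m_r$, where $r\le\Delta$. The degree falls by a factor of at most $m_i$ at the $i$th of them, so $\prod_i m_i\ge d$. The number of factors is $1+\sum_i(m_i-1)$. This is at least $1+\sum_i\log m_i\ge1+\log d$. It is also at least every $m_i$, and so at least $d^{1/\Delta}$.
\end{proof}

\begin{theorem}[\cite{CKSV16}]\label{thm:formulas}
Suppose a homogeneous formula of size $s$ computes $f$, of degree $d$, and let $1\le t\le d$. Then $f$ has a homogeneous $\SPSP^{[t]}$ circuit of top fan-in at most $s^{3d/t}$ in which every product has more than $\frac{d}{2t}\log t$ non-constant factors.
\end{theorem}

The constants in \cite{CKSV16} are $10$ and $1/10$ in place of $3$ and $1/2$. The merging step below comes from the alternate proof sketched there.

\begin{proof}
First, $f$ is a linear combination of at most $s^{d/t}$ products of disjoint subformulas of degree at most $t$. This is trivial for formulas of degree at most $t$. Otherwise apply induction to the children of the root, of sizes $s_i$ and degrees $d_i$. At a sum gate $\sum_i s_i^{d/t}\le s^{d/t}$, and at a product gate $\prod_i s_i^{d_i/t}\le s^{d/t}$.

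In each product, keep merging two factors of degree at most $t/2$ while this is possible. The resulting \emph{blocks} are homogeneous formulas of size at most $s$ and degree at most $t$. All but at most one are \emph{big}, meaning of degree more than $t/2$. So the number $p$ of big blocks satisfies
\[
\frac{d}{2t}\le\frac dt-\frac12\le p\le\frac{2d}{t}.
\]
Expand each big block by Lemma~\ref{lem:walk}. This multiplies the number of products by at most $s^{2d/t}$, and each big block contributes more than $1+\log(t/2)=\log t$ factors.
\end{proof}

\section{Depth reduction for constant depth formulas}\label{sec:shallow}

The same construction gives more factors when the formula is shallow.

\begin{theorem}[\cite{CKSV16}]
If the formula in Theorem~\ref{thm:formulas} has product-depth $\Delta\ge1$, then every product can be taken to have at least $\frac{d}{4t}\,t^{1/\Delta}$ non-constant factors.
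\end{theorem}

\begin{proof}
If $d=t$, the only block is the whole formula. If $d>t$, every subformula of degree at most $t$ lies below a product gate, and so has product-depth at most $\Delta-1$. In both cases the blocks have product-depth at most $\Delta$. By Lemma~\ref{lem:walk}, each of the at least $d/(2t)$ big blocks contributes at least $(t/2)^{1/\Delta}\ge t^{1/\Delta}/2$ factors.
\end{proof}

\section{Tensor rank and lower bounds for formulas}\label{sec:rank}

Let $\vecx_1,\dots,\vecx_d$ be disjoint sets of $n\ge2$ variables each. A polynomial is \emph{set-multilinear} if each of its monomials is a product of one variable from each set. Such polynomials are the same as tensors $[n]^d\to\mathbb{F}$. A formula is set-multilinear if each node is set-multilinear in some of the sets, the children of a sum gate use the same sets, and the children of a product gate use disjoint sets.

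\begin{definition}
For a homogeneous polynomial $g$ of degree $k\ge1$, $\ChowRank(g)$ is the least number of products of $k$ linear forms that sum to $g$. For a set-multilinear $f$, $\TensorRank(f)$ is the least number of products $\ell_1(\vecx_1)\cdots\ell_d(\vecx_d)$ of linear forms that sum to $f$.
\end{definition}

\subsection*{Properties of the two ranks}

For polynomials in $N$ variables, $R=\ChowRank$ satisfies
\begin{equation}\label{eq:rules}
R(\alpha g+\beta h)\le R(g)+R(h),\qquad R(gh)\le R(g)R(h),\qquad R(g)\le N^{\deg g-1},
\end{equation}
where $\alpha,\beta$ are scalars. For the last bound, group the monomials by their first $\deg g-1$ variables. Tensor rank obeys the same rules for set-multilinear sums and products, with $N=n$.

\begin{lemma}\label{lem:sml}
If $f$ is set-multilinear, then $\TensorRank(f)\le d!\cdot\ChowRank(f)$.
\end{lemma}

\begin{proof}
Write $f$ as a sum of products $\ell_1\cdots\ell_d$ and take the set-multilinear part of each. If $\ell_i=\sum_j\ell_{i,j}(\vecx_j)$, this part is $\sum_{\pi}\prod_j\ell_{\pi(j),j}(\vecx_j)$, where $\pi$ ranges over the permutations of $[d]$.
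\end{proof}

\subsection{The rank of small homogeneous formulas}

\begin{theorem}\label{thm:rank}
Let $f$ be set-multilinear and computed by a formula $\Phi$ of size at most $n^c$, where $c\ge1$. Put $\eps=4^{-c}/2$.
\begin{enumerate}
\item \textup{(\cite{Raz13})} If $\Phi$ is set-multilinear, then $\TensorRank(f)\le n^{(1-\eps)d}$.
\item \textup{(\cite{CKSV16})} If $\Phi$ is homogeneous and $d\le n^{\eps/4}$, then $\TensorRank(f)\le n^{(1-\eps/2)d}$.
\end{enumerate}
\end{theorem}

For fixed $c$ and large $n$, the second part covers every $d\le n^{o(1)}$. Bounding the rank gate by gate with the rules \eqref{eq:rules} is Raz's idea, and postponing set-multilinearization is an idea of \cite{CKSV16}. Our contribution is an induction hypothesis that survives a product gate. For $N\ge2$, define
\[
\psi(k)=\min\big(c,\tfrac12\log k\big),\qquad W(k)=N^{(1-\eps)k-\psi(k)},\qquad B(k)=\min\big(N^{k-1},\,N^cW(k)\big).
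\]
We will charge $W(k)$ per leaf to a subformula of degree $k$. The saving $\psi(k)$ builds up while the degree is small, until it is large enough to pay for all $N^c$ leaves.

\begin{lemma}\label{lem:weights}
For all $a\ge b\ge1$ we have $B(b)\le W(a+b)/W(a)\le N^{(1-\eps)b}$.
\end{lemma}

\begin{proof}
The ratio is $N^{(1-\eps)b-\delta}$ with $\delta=\psi(a+b)-\psi(a)$, and $0\le\delta\le1/2$ because $a+b\le2a$. This gives the second inequality. If $b\le4^c$, then $\eps b\le1/2$, so the ratio is at least $N^{b-1}$. If $b>4^c$, then $\psi(b)=\psi(a)=\psi(a+b)=c$, so the ratio equals $N^cW(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Take $R=\TensorRank$ and $N=n$ in part 1, and $R=\ChowRank$ and $N=nd$ in part 2. Split the product gates so that they have fan-in two. We claim that every subformula $g$ of size $\sigma$ and degree $k$ satisfies
\[
R(g)\le\sigma\,W(k).
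\]
Since $\sigma\le N^c$, the claim and the last rule in \eqref{eq:rules} also give $R(g)\le B(k)$.

At a leaf, $W(1)\ge1$. At a sum gate, the sizes add. At a product gate $g=vw$ with $\deg v=a\ge b=\deg w$, induction and Lemma~\ref{lem:weights} give
\[
R(g)\le\sigma\,W(a)\cdot B(b)\le\sigma\,W(a+b).
\]
This proves the claim. At the root, $R(f)\le B(d)\le N^{(1-\eps)d}$, which is part 1. In part 2, Lemma~\ref{lem:sml} gives
\[
\TensorRank(f)\le d!\,(nd)^{(1-\eps)d}\le d^{2d}\,n^{(1-\eps)d}\le n^{(1-\eps/2)d}.\qedhere
\]
\end{proof}

\subsection{An extension to all formulas}\label{sec:general}

To drop homogeneity, we run the induction on homogeneous components and charge by depth instead of size. We use Brent's theorem \cite{Bre74}: there is an absolute constant $K\ge1$ such that every formula of size $s\ge2$ has an equivalent formula of fan-in two and depth at most $K\log s$.

\begin{theorem}\label{thm:general}
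Let $f$ be set-multilinear and computed by an arbitrary formula of size at most $n^{c_0}$, where $c_0\ge1$. Put $c=2Kc_0$ and $\eps=4^{-c}/2$. If $d\le n^{\eps/6}$, then $\TensorRank(f)\le n^{(1-\eps/2)d}$.
\end{theorem}

\begin{proof}
Let $R=\ChowRank$ and $N=nd$, and define $W$ and $B$ as above. By Brent's theorem we may assume that the formula has fan-in two and that its depth $D$ satisfies $3^D\le N^c$. We claim that if the subformula at $u$ has depth $j$, then for every $k\ge1$,
\[
R(u_k)\le3^j\,k!\,W(k).
\]
As before, this also gives $R(u_k)\le k!\,B(k)$.

The claim is immediate at leaves and sum gates. At a product gate $u=vw$,
\[
u_k=v_0w_k+w_0v_k+\sum_{0<i<k}v_iw_{k-i}.
\]
Since $v_0$ and $w_0$ are scalars, each of the first two terms has rank at most $3^{j-1}k!\,W(k)$. Each of the other $k-1$ terms has two factors, of degrees $a\ge b\ge1$ with $a+b=k$. By induction, Lemma~\ref{lem:weights} and the inequality $a!\,b!\le(k-1)!$, its rank is at most
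\[
3^{j-1}a!\,W(a)\cdot b!\,B(b)\le3^{j-1}(k-1)!\,W(k).
\]
Adding these bounds proves the claim.

At the root, $R(f)\le d!\,B(d)\le d!\,N^{(1-\eps)d}$. Lemma~\ref{lem:sml} now gives $\TensorRank(f)\le d^{3d}\,n^{(1-\eps)d}\le n^{(1-\eps/2)d}$.
\end{proof}

Consequently, an explicit tensor of rank $n^{d(1-o(1))}$, of any order $\omega(1)\le d\le n^{o(1)}$, would give a superpolynomial lower bound for general arithmetic formulas.

\end{document}
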